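\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathsf{P}_{\mathsf{c}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Number of Linear Pieces of the\\ Privacy-Constrained Guessing Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h(\eps)$ be the largest probability of guessing $Y$ from a randomized release $Z$ of $Y$, when a correlated secret $X$ may be guessed from $Z$ with probability at most $\eps$. Asoodeh, Diaz, Alajaji and Linder proved that $h$ is piecewise linear, with no bound on the number of pieces. We study the largest possible number $K(M,N)$ of pieces when $X$ takes $M$ values and $Y$ takes $N$ values. For every fixed $N$ we prove that $K(M,N)=\Theta(M^{\lfloor N^2/4\rfloor})$. We also determine $\log K(M,N)$ up to absolute constant factors for all $M$ and $N$. We have $K(2,N)=N-1$ and $K(M,2)=M-1$; $K(M,N)=2^{\Theta(N)}$ for $M=3,4$; and $K(M,N)=\binom{M+N}{N}^{\Theta(N)}$ for $M\ge5$. In addition, we show that $Z$ never needs a larger alphabet than $Y$, give $h$ in closed form for binary $X$ and arbitrary $Y$, and characterize when perfect privacy allows nontrivial utility.
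\end{abstract}

\section{Introduction}
A user holds data $Y$ that is correlated with a secret $X$. She passes $Y$ through a channel $P_{Z|Y}$, called a filter, and publishes the output $Z$, so that $X-Y-Z$ is a Markov chain. She wants $Y$ to be easy to guess from $Z$ and $X$ to be hard to guess. All alphabets are finite, and we write
\[
\cP(X)=\max_x P_X(x),\qquad \cP(X|Z)=\sum_z\max_x P_{XZ}(x,z).
\]
The best tradeoff is described by the following function, introduced in \cite{ADAL17,ADAL}.

\begin{definition}
For $\eps\in[\cP(X),\cP(X|Y)]$, the privacy-constrained guessing function $h(\eps)$ is the supremum of $\cP(Y|Z)$ over all filters with $\cP(X|Z)\le\eps$. The function $\underline h(\eps)$ is the same supremum over filters whose output alphabet is that of $Y$.
\end{definition}

The main theorem of Asoodeh, Diaz, Alajaji and Linder \cite[Theorem 1]{ADAL} states that $h$ consists of finitely many linear pieces. Their proof uses compactness and gives no bound on the number of pieces. They show that there is one piece when $X$ and $Y$ are both binary, and that $\underline h$ is linear near its right endpoint in general. The number of pieces determines whether such explicit descriptions can be extended to the whole curve.

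\begin{definition}
Let $K(P)$ be the number of maximal linear pieces of $h$ for the joint distribution $P$, with $K(P)=0$ if $\cP(X)=\cP(X|Y)$. Let $K(M,N)$ be the maximum of $K(P)$ over all $P$ for which $X$ takes at most $M$ values and $Y$ takes at most $N$ values.
\end{definition}

\subsection{Main Contributions}
Our main result, Theorem~\ref{thm:main}, gives upper and lower bounds on $K(M,N)$ for all alphabet sizes. For fixed $N$ they match up to a constant factor, and the order is $M^{\lfloor N^2/4\rfloor}$. Uniformly in $M$ and $N$ they match up to an absolute constant in the exponent. For example, $K(n,n)=2^{\Theta(n^2)}$. For fixed $M$ and growing $N$ there are three regimes:
\[
K(2,N)=N-1,\qquad K(M,N)=2^{\Theta(N)}\quad(M=3,4),\qquad K(M,N)=N^{\Theta(N)}\quad(M\ge5).
\]
Thus a ternary secret already allows exponentially many pieces.

The starting point is a linear program for $h$ (Proposition~\ref{prop:LP}). It shows that $\underline h=h$, which settles the concavity of $\underline h$, left open in \cite{ADAL}. It also gives the slope of the last piece without the uniqueness hypothesis of \cite[Theorem 3]{ADAL} (Corollary~\ref{cor:slope}). Proposition~\ref{prop:perfect} answers the question of \cite[Section II-B]{ADAL} on perfect privacy. Theorem~\ref{thm:binary} extends the closed form of \cite[Theorem 2]{ADAL} from binary $Y$ to arbitrary $Y$.

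\subsection{Related Work}
The closest work is \cite{ADAL}. Its tradeoff was later placed in a family of bottleneck problems \cite{AC}, and its dependence on $P$ was studied in \cite{DWCS}. Linear programs have been used for other privacy measures. Osia et al.\ \cite{Osia} obtain a concave piecewise linear tradeoff for guessing entropy in this way, and Bell et al.\ \cite{Bell} use a linear program for a tradeoff between Bayes risks. The merging of outputs in Proposition~\ref{prop:LP} and the splitting of the prior in Proposition~\ref{prop:perfect} are standard arguments in information design \cite{KG}. We know of no earlier estimate of $K(M,N)$ beyond the binary case.

General parametric linear programs can have exponentially many breakpoints \cite{Murty}. Amenta and Ziegler \cite{AZ} showed by deformed products that a planar projection of a $d$-polytope with $n$ facets can have $\Theta(n^{\lfloor d/2\rfloor})$ vertices for fixed $d$. Large projections also occur for the Klee--Minty cube \cite{GHOT}, and they yield long regularization paths for support vector machines \cite{GJM}. We borrow from this literature the idea of composing folding maps; see also \cite{BN}, and \cite{Yar} for the approximation of a parabola by iterated tent maps. In particular, Lemma~\ref{lem:parabola} is an explicit variant of the construction in \cite{AZ}. The new step is to realize such compositions inside the guessing problem, so that the $N$ output symbols together contribute a \emph{product} of large factors, even when the alphabet of $X$ is small.

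\subsection{Notation}
The joint distribution is an $M\times N$ matrix $P$, and $q_y=\Pr(Y=y)$. Symbols with $q_y=0$ are discarded. We write $\Delta$ for the probability simplex in $\R^M$, $e_z$ for the unit vectors and $\one$ for the all-ones vector. A breakpoint of a piecewise linear function on an interval is an interior point where the slope changes. A mode of a distribution is a point of largest probability.

\subsection{Organization}
Section~\ref{sec:general} contains the linear program and the main theorem. Section~\ref{sec:special} treats perfect privacy and binary secrets, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{General Alphabets}\label{sec:general}

\subsection{Geometric Properties of $h$}
Let $\mathcal F$ be the set of row-stochastic $N\times N$ matrices. For any real $M\times N$ matrix $V$ with columns $v_y$, any $q\in\R^N_+$ and $\lambda\ge0$, define
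\begin{equation}\label{eq:primal}
\Phi_{V,q}(\lambda)=\max_{F\in\mathcal F}\Big\{\sum_y q_yF(y,y)-\lambda\sum_z\max_x(VF)(x,z)\Big\}.
\end{equation}
This function is convex and piecewise linear. We write $\Phi$ when $V=P$ and $q$ is the law of $Y$.

\begin{proposition}\label{prop:LP}
For every $\eps\in[\cP(X),\cP(X|Y)]$,
\begin{equation}\label{eq:LP}
h(\eps)=\underline h(\eps)=\max\Big\{\sum_yq_yF(y,y):\ F\in\mathcal F,\ \ t_z\ge(PF)(x,z)\ \ \forall x,z,\ \ \sum_zt_z\le\eps\Big\}.
\end{equation}
The slopes of $h$ are exactly the breakpoints of $\Phi$ in $(0,\infty)$. Moreover, for all $V$ and $q$,
\begin{equation}\label{eq:dual}
\Phi_{V,q}(\lambda)=\min_{w_1,\dots,w_N\in\lambda\Delta}\ \sum_y\max_z\big\{q_y1_{\{y=z\}}-\ip{v_y}{w_z}\big\}.
\end{equation}
\end{proposition}

It follows that Theorems 3--5 of \cite{ADAL}, stated there for a restricted output alphabet, hold without that restriction.

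\begin{corollary}\label{cor:slope}
Suppose that $\cP(X)<\cP(X|Y)$, and let $\Delta_z$ be the set of distributions supported on the modes of $P_{X|Y}(\cdot|z)$. The slope $\lambda_*$ of the last piece of $h$ satisfies
\[
\frac1{\lambda_*}=\max_z\ \min_{w\in\Delta_z}\ \max_y\Big\{\max_xP_{X|Y}(x|y)-\sum_xw(x)P_{X|Y}(x|y)\Big\}.
\]
\end{corollary}

\subsection{The Number of Pieces}
\begin{theorem}\label{thm:main}
Let $M,N\ge2$. There are absolute constants $c,C>0$, and constants $c_N,C_N>0$ depending only on $N$, for which the following hold.
\begin{itemize}
\item[(i)] For all $M$ and $N$,
\[
c_N\,M^{\lfloor N^2/4\rfloor}\le K(M,N)\le C_N\,M^{\lfloor N^2/4\rfloor}.
\]
\item[(ii)] For $M\ge5$,
\[
\binom{M+N}{N}^{cN}\le K(M,N)\le\binom{M+N}{N}^{3N}.
\]
\item[(iii)] $2^{cN}\le K(3,N)\le K(4,N)\le2^{CN}$.
\item[(iv)] $K(2,N)=N-1$ and $K(M,2)=M-1$.
\end{itemize}
\end{theorem}

The upper bounds are proved in Appendix~\ref{app:upper}, and the lower bounds in Appendices~\ref{app:tools}--\ref{app:small}. The value of $K(2,N)$ comes from Theorem~\ref{thm:binary}.

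The exponent in (i) equals $\lfloor N/2\rfloor\lceil N/2\rceil$, and each factor has a meaning in the construction. One output symbol can produce a convex function with about $M^{\lfloor N/2\rfloor}$ pieces. Two output symbols produce a zigzag as a difference of such functions, and $N$ symbols suffice to compose $\lceil N/2\rceil$ stages. The change between $M=4$ and $M=5$ is due to planarity: for $M\le4$ the dual problem \eqref{eq:dual} is governed by triangulations of a two-dimensional sphere.

The extremal distributions are not degenerate. By Lemma~\ref{lem:limit} and the proof of Lemma~\ref{lem:free}, the $M\times N$ distributions with $K(P)=K(M,N)$ form an open set, which contains fully supported distributions arbitrarily close to independence.

\section{Special Cases}\label{sec:special}

\subsection{Perfect Privacy}
Perfect privacy is the case $\eps=\cP(X)$. Utility is nontrivial there if $h(\cP(X))>\cP(Y)$.

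\begin{proposition}\label{prop:perfect}
Fix a mode $y^*$ of $Y$. Then $h(\cP(X))>\cP(Y)$ if and only if there is a distribution $r$ on the alphabet of $Y$ such that $y^*$ is not a mode of $r$, and every mode of $X$ is a mode of $\sum_yr(y)P_{X|Y}(\cdot|y)$.
\end{proposition}

\subsection{Binary Case}
Let $X\in\{0,1\}$ and $d_y=P(1,y)-P(0,y)$. Label the symbols of $Y$ so that $|d_y|/q_y$ is non-increasing, and put $D_j=\sum_{y\le j}|d_y|$.

\begin{theorem}\label{thm:binary}
Let $\cP(X)\le\eps<\cP(X|Y)$ and $s=\cP(X|Y)-\eps$. If $j$ is the index with $D_{j-1}<s\le D_j$, then
\[
h(\eps)=1-\sum_{y<j}q_y-\frac{q_j}{|d_j|}\,(s-D_{j-1}).
\]
Consequently, $K(2,N)=N-1$.
\end{theorem}

An optimal filter alters the symbols in order of how much they reveal about $X$, and disguises each as a symbol that favors the other value of $X$. It is given explicitly in Appendix~\ref{app:binary}.

\section{Conclusion}\label{sec:conclusion}
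Each value of $h$ is the value of a small linear program, but the whole curve can have $2^{\Theta(n^2)}$ pieces on alphabets of size $n$. We found the exact order of the worst case for each fixed alphabet of $Y$, and the order of its logarithm for all pairs of alphabets. We have not determined the best constants in the exponents of Theorem~\ref{thm:main}(ii) and (iii), nor the constant factor in (i) for $N\ge3$.

\appendices

\section{Proofs of Proposition~\ref{prop:LP} and Corollary~\ref{cor:slope}}

\begin{proof}[Proof of Proposition~\ref{prop:LP}]
Given a filter, let $\hat Z$ be a maximum a posteriori guess of $Y$ from $Z$. Then $\Pr(\hat Z=Y)=\cP(Y|Z)$ and $\cP(X|\hat Z)\le\cP(X|Z)$. So $h(\eps)$ is at most the maximum in \eqref{eq:LP}. That maximum is at most $\underline h(\eps)$, because $\Pr(Z=Y)\le\cP(Y|Z)$. Since $\underline h\le h$, this proves \eqref{eq:LP}.

Hence $h$ is concave, non-decreasing and piecewise linear, and $\Phi(\lambda)=\max_\eps\{h(\eps)-\lambda\eps\}$. If $\cP(Y|Z)=1$, then $Y$ is a function of $Z$ and $\cP(X|Z)\ge\cP(X|Y)$. Thus $h$ equals $1$ only at its right endpoint, and all its slopes are positive. These slopes are the breakpoints of $\Phi$.

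Finally, $\lambda\max_x(VF)(x,z)=\max_{w_z\in\lambda\Delta}\sum_yF(y,z)\ip{v_y}{w_z}$. Substitute this in \eqref{eq:primal}, apply the minimax theorem, and maximize over each row of $F$. This gives \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slope}]
We have $\Phi(\lambda)\ge1-\lambda\cP(X|Y)$, with equality exactly when $\lambda\le\lambda_*$. In \eqref{eq:dual}, term $y$ is at least $q_y-\lambda\max_xP(x,y)$, and these bounds sum to $1-\lambda\cP(X|Y)$. For $\lambda>0$ they are all attained exactly when $w_z\in\lambda\Delta_z$ for all $z$ and
$\lambda\max_xP(x,y)-\ip{v_y}{w_z}\le q_y$ for all $y,z$. Dividing by $\lambda q_y$ gives the formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Upper Bounds}\label{app:upper}
We use two published results.
\begin{itemize}
\item The upper bound theorem \cite{McM}: for fixed $d$, a $d$-polytope with $n$ vertices has $O(n^{\lfloor d/2\rfloor})$ facets, and dually. By homogenization, the same holds for pointed polyhedra, with extreme rays counted as vertices.
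\item The theorem of Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS}: a drawing in the plane of a simple graph with $n$ vertices has at most $10^{13n}$ crossing-free subgraphs.
\end{itemize}

\subsection{Part (ii)}
Consider the polyhedron of pairs $(F,t)$ in \eqref{eq:LP}, without the constraint involving $\eps$. It is pointed, lies in an affine space of dimension $N^2$, and is defined there by $N^2+MN$ inequalities. The function $\Phi$ is a maximum of affine functions indexed by its vertices. With $m=\min\{M,N\}$, we obtain
\[
K(M,N)\le\binom{N(M+N)}{Nm}\le\Big(\frac{e(M+N)}m\Big)^{Nm}\le\Big(\frac{M+N}m\Big)^{3Nm}\le\binom{M+N}{N}^{3N}.
\]

\subsection{Part (i) and the case $N=2$}
Let $B\subset\R^N$ be the convex hull of the rows of $P$, and let $B^\downarrow=B-\R_+^N$. Define
\[
\mathcal D=\{(\ell,\mu)\in\R^{N+1}:\ \ell+\mu q_ze_z\in B^\downarrow\text{ for all }z\}.
\]
The points of $\lambda B$ are the vectors $(\ip{v_y}{w})_y$ with $w\in\lambda\Delta$. Let $-\lambda\ell_y$ be an upper bound for term $y$ in \eqref{eq:dual}. With $\mu=1/\lambda$, that formula becomes
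\[
-\mu\Phi(1/\mu)=\max\Big\{\sum_y\ell_y:\ (\ell,\mu)\in\mathcal D\Big\}\qquad(\mu>0).
\]
The breakpoints of the left side are the reciprocals of those of $\Phi$. The polyhedron $\mathcal D$ contains no line, since $B^\downarrow$ contains none and $q_1e_1\ne q_2e_2$. At a breakpoint, choose $c$ strictly between the two slopes and maximize $\sum_y\ell_y-c\mu$ over $\mathcal D$. This shows that the breakpoint is the $\mu$-coordinate of a vertex. So $K(P)$ is at most the number of vertices of $\mathcal D$ with $\mu>0$.

Fix $N$. The polyhedron $B^\downarrow$ has at most $M$ vertices and $N$ extreme rays, hence $O(M^{\lfloor N/2\rfloor})$ facets. Therefore $\mathcal D\subset\R^{N+1}$ has $O(M^{\lfloor N/2\rfloor})$ facets, and
\[
O\big(M^{\lfloor N/2\rfloor\lfloor(N+1)/2\rfloor}\big)=O\big(M^{\lfloor N^2/4\rfloor}\big)
\]
vertices. This is the upper bound in (i).

Now let $N=2$. A point of $\mathcal D$ with $\mu>0$ is a nondegenerate segment in $B^\downarrow$ with direction $(q_1,-q_2)$. At a vertex of $\mathcal D$, this segment is the whole intersection of its line with $B^\downarrow$, since otherwise one endpoint could move both ways. Also, three independent constraints are tight, so one endpoint is a vertex of $B^\downarrow$. There are at most $M$ vertices of $B^\downarrow$, and the supporting line with direction $(q_1,-q_2)$ either touches $B^\downarrow$ at a single vertex or contains two vertices. So there are at most $M-1$ such segments, and $K(M,2)\le M-1$.

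\subsection{Part (iii)}
Let $M=4$. Subtracting $P(4,y)$ from every entry of column $y$ changes $\Phi$ by a linear function. So we may regard $v_y$ as a vector in $\R^3$, and $\lambda\Delta$ as $\{w\in\R^3_+:\ip\one w\le\lambda\}$. Write $\sigma_C(a)=\max_{w\in C}\ip aw$. Then \eqref{eq:dual} becomes
\begin{equation}\label{eq:body}
\Phi_{V,q}(\lambda)=\min_{C\subset\lambda\Delta}\ \sum_y\max\{q_y-\sigma_C(v_y),\ \sigma_C(-v_y)\},
\end{equation}
where $C$ ranges over nonempty compact convex sets. Indeed, given the $w_z$, take their convex hull; given $C$, let $w_y$ maximize $\ip{v_y}{\cdot}$ over $C$.

Let $\mathcal A$ be the set of unit vectors in the directions of $\one,-e_1,-e_2,-e_3$ and of the nonzero vectors $\pm v_y$. Put $n=|\mathcal A|\le2N+4$. The objective and the constraint in \eqref{eq:body} depend only on the vector $(\sigma_C(a))_{a\in\mathcal A}$, which we call a support vector.

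Consider the complete simplicial fans $T$ whose rays are exactly those of $\mathcal A$. Each is a geodesic triangulation of the sphere with $3n-6$ edges. Draw all minor arcs that join two points of $\mathcal A$ and pass through no third one. Each $T$ is determined by a crossing-free subgraph of this drawing. By stereographic projection and \cite{ACNS}, there are at most $10^{13n}$ fans $T$.

Let $\mathcal C_T$ be the set of $\sigma\in\R^{\mathcal A}$ whose conewise linear extension on $T$ is convex. It is a closed cone defined by one linear inequality for each edge of $T$, and its elements are support vectors. Conversely, every support vector lies in some $\mathcal C_T$. To see this, fix $\eta>0$ and consider the polytope
\[
\{w:\ \ip aw\le\sigma_C(a)+\eta\ \text{ for all }a\in\mathcal A\}.
\]
If $w_a$ maximizes $\ip a\cdot$ over $C$, then $w_a+\eta a$ lies in this polytope and makes only inequality $a$ tight. So every inequality defines a facet. A small generic change of the right sides makes the polytope simple, and the right sides then lie in $\mathcal C_T$ for its normal fan $T$. Now let $\eta\to0$; the union of the $\mathcal C_T$ is closed.

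Let $\mathcal D_T$ be the polyhedron of all $(\lambda,\sigma,s)$ such that
\[
\sigma\in\mathcal C_T,\quad\sigma(-e_i)\le0\ \ (i=1,2,3),\quad\sigma(\one)\le\lambda,\quad s_y\ge q_y-\sigma(v_y),\quad s_y\ge\sigma(-v_y)\ \ \text{for all }y,
\]
where $\sigma$ is extended by positive homogeneity. The epigraph of $\Phi_{V,q}$ is the union of the images of the $\mathcal D_T$ under $(\lambda,\sigma,s)\mapsto(\lambda,\sum_ys_y)$. A breakpoint gives an extreme point of the epigraph. Its preimage in some $\mathcal D_T$ is a nonempty bounded face, and so contains a vertex. Each $\mathcal D_T$ is defined by at most $3n+2N$ inequalities. Hence
$K(4,N)\le10^{13n}\,2^{3n+2N}\le2^{CN}$. \qed

\section{Proof of Theorem~\ref{thm:main}: Tools for the Lower Bounds}\label{app:tools}

\begin{lemma}\label{lem:limit}
Suppose that convex piecewise linear functions on an interval, each with at most $K$ breakpoints, converge pointwise to a piecewise linear function $f$. Then $f$ has at most $K$ breakpoints. The same holds for concave functions.
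\end{lemma}
\begin{proof}
Choose disjoint closed intervals centered at the breakpoints of $f$. On each, the value of $f$ at the midpoint differs from the mean of its values at the endpoints. This eventually holds for the approximating functions, which then have a breakpoint in each interval.
\end{proof}

\begin{lemma}\label{lem:free}
For every real $M\times N$ matrix $V$ and every $q\in\R^N_+$, the function $\Phi_{V,q}$ has at most $K(M,N)$ breakpoints in $(0,\infty)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:limit} we may assume that all $q_y>0$. Since $\Phi_{V,cq}(c\lambda)=c\Phi_{V,q}(\lambda)$, we may assume that $\sum_yq_y=1$. Let $\bar v_y$ be the mean of the entries of $v_y$. For small $\eta>0$,
\[
P(x,y)=q_y/M+\eta\,(V(x,y)-\bar v_y)
\]
is a joint distribution with $Y$-marginal $q$. By \eqref{eq:primal}, $\Phi_{P,q}(\lambda)-\Phi_{V,q}(\eta\lambda)$ is linear in $\lambda$. Apply Proposition~\ref{prop:LP}.
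\end{proof}

We use the following functions on $[0,1]$. The zigzag $S_n(t)=\dist(nt,2\ZZ)$ maps $[0,1]$ onto itself, has $n-1$ breakpoints, and satisfies $S_m\circ S_n=S_{mn}$. The function $I_n$ is the piecewise linear interpolant of $t^2$ at the multiples of $1/n$. Finally, $g_R=R^2I_R$, so that $g_R(i/R)=i^2$. The second differences of $g_R$ and $S_R$ on this grid are $2$ and $\pm2$, so $g_R+S_R$ and $g_R-S_R$ are convex. All slopes of $g_R$ and $g_R+S_R$ are at least $R$.

If the difference of two piecewise linear functions is a nonzero multiple of $S_n$, then one of them has at least $(n-1)/2$ breakpoints. Most of our lower bounds end with this observation.

\section{Proof of Theorem~\ref{thm:main}: Lower Bound in Part (i)}\label{app:fixed}
The first lemma allows each column of the filter to have its own cost function.

\begin{lemma}\label{lem:cones}
For $z=1,\dots,N$, let $C_z\subset\R^N$ be a polyhedral cone whose nonzero elements $u$ are positive and satisfy $u(z)>u(y)$ for all $y\ne z$. Let $f_z$ be a maximum of linear forms. Suppose that, for each $z$, these forms and the inequalities defining $C_z$ number at most $r$ in total. Let $\omega\in C_1+\dots+C_N$ be a positive multiple of $\one$. Then
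\[
\psi(\mu)=\min\Big\{\sum_z\big(f_z(u_z)-\mu u_z(z)\big):\ u_z\in C_z,\ \sum_zu_z=\omega\Big\}
\]
has at most $K(Nr,N)$ breakpoints on any compact interval.
\end{lemma}
\begin{proof}
By homogeneity, take $\omega=\one$. Write $C_z=\{u:\phi_{z,l}(u)\le0\ \forall l\}$, and let $f_{z,1}$ be one of the forms defining $f_z$. For $\kappa,L>0$ put
\[
f_z^\kappa=\max\Big\{f_z,\ \max_l(f_{z,1}+\kappa\phi_{z,l})\Big\},\qquad f(u)=\max_z\{Lu(z)+f_z^\kappa(u)\}.
\]
Then $f$ is a maximum of at most $Nr$ linear forms. Let $V$ have these forms as rows, and define
\[
\psi_{\kappa,L}(\mu)=\min\Big\{\sum_z\big(f(u_z)-(L+\mu)u_z(z)\big):\ u_z\ge0,\ \sum_zu_z=\one\Big\}.
\]
The $u_z$ are the columns of a matrix in $\mathcal F$, so $\psi_{\kappa,L}(\mu)=-(L+\mu)\Phi_{V,\one}(1/(L+\mu))$ for $\mu>-L$. By Lemma~\ref{lem:free}, this concave function has at most $K(Nr,N)$ breakpoints there.

We always have $f(u)-Lu(z)\ge f^\kappa_z(u)\ge f_z(u)$. Given $\kappa$, both inequalities are equalities on $C_z$ for all large $L$, because $u(z)-\max_{y\ne z}u(y)$ is bounded below on the unit vectors of $C_z$ by a positive number. For such $L$ we get $\psi^\kappa\le\psi_{\kappa,L}\le\psi$, where $\psi^\kappa$ is defined like $\psi$ with $f_z^\kappa$ in place of $f_z$ and $\R^N_+$ in place of $C_z$. As $\kappa\to\infty$, the function $f_z^\kappa$ increases to $+\infty$ outside $C_z$. By compactness, $\psi^\kappa\to\psi$ pointwise. Apply Lemma~\ref{lem:limit}.
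\end{proof}

\begin{lemma}\label{lem:parabola}
Let $R\ge2$ and $j\ge1$ be integers. There are a polytope $\Pi\subset\R^{2j-1}$, defined by $2+(j-1)(2R+3)$ inequalities, and a maximum $G$ of $R$ affine functions, with the following property. The first coordinate of $\Pi$ ranges over $[0,1]$, and the minimum of $G$ over the points of $\Pi$ with first coordinate $\alpha$ is $I_{R^j}(\alpha)$.
\end{lemma}
\begin{proof}
For $j=1$ take $\Pi=[0,1]$ and $G=I_R$. Given $(\Pi,G)$ for $j$, put $n=R^j$, and let $\sigma$ denote the first coordinate of $v\in\Pi$. Define
\[
\Pi'=\{(\alpha,\eta,v):\ 0\le\alpha\le1,\ v\in\Pi,\ g_R(\alpha)+|\sigma-S_R(\alpha)|\le\eta\le R^2+1\},\qquad G'=R^{-2}(\eta-\sigma+G(v)).
\]
Since $g_R\pm S_R$ are convex, the lower bound on $\eta$ amounts to $2R$ linear inequalities. The function $I_n(\sigma)-\sigma$ is $1$-Lipschitz on $[0,1]$. So, for given $\alpha$, the minimum of $G'$ is attained at $\sigma=S_R(\alpha)$, and it equals
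\[
R^{-2}\big(g_R(\alpha)-S_R(\alpha)+I_n(S_R(\alpha))\big).
\]
By the identity $R^2\alpha^2=g_R(\alpha)-S_R(\alpha)+S_R(\alpha)^2$, this equals $\alpha^2$ at the multiples of $1/(Rn)$. It is linear between them, so it is $I_{Rn}(\alpha)$.
\end{proof}

\subsection{Two types of cost}
Fix $N\ge2$ and $R\ge3$. Put $j=\lfloor N/2\rfloor$, $k=\lceil N/2\rceil$ and $n=R^j$. Take $(\Pi,G)$ from Lemma~\ref{lem:parabola}. If $N$ is odd, append a zero coordinate, so that $\Pi\subset\R^{N-1}$ in all cases. Write its points as $v=(\alpha,\alpha')$ with $\alpha\in\R$.

Define \emph{type $0$} by replacing $(\alpha,G)$ with $(2n^2\alpha,\,2n^2G)$, and \emph{type $1$} by replacing it with $(2n^2\alpha+n,\,2n^2G+2n\alpha)$. Let $H_0(t)$ and $H_1(t)$ be the maximum of $t\alpha-G$ over the polytope, for the two types. For $t\in[0,1]$ and $s=nt/2$,
\begin{align*}
H_0(t)&=\max_{i=0,\dots,n}\{2nti-2i^2\}=2s^2-2\dist(s,\ZZ)^2,\\
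H_1(t)&=\max_{i=0,\dots,n}\{nt(2i+1)-2i^2-2i\}=2s^2-2\dist(s,\ZZ+\tfrac12)^2+\tfrac12.
\end{align*}
Since $\dist(s,\ZZ+\frac12)=\frac12-\dist(s,\ZZ)$, we obtain
\begin{equation}\label{eq:HH}
H_1-H_0=S_n\quad\text{on }[0,1].
\end{equation}

\subsection{The construction}
Assign $z\in\{1,\dots,N\}$ to \emph{stage} $i(z)=\lceil z/2\rceil$. For $z<N$, let $(\Pi_z,G_z)$ have type $0$ if $z$ is odd and type $1$ if $z$ is even. For $z=N$ we consider both types. For small $\gamma,\delta>0$, put $b_z=\one+e_z$ and
\[
d_1=\delta(e_1-e_2),\qquad d_2=\delta(e_2-e_1),\qquad d_z=\gamma(e_{2i-3}-e_{2i-2})\quad\text{if }i(z)=i\ge2.
\]
Let $E_z$ be a matrix, independent of $\gamma$ and $\delta$, whose $N-2$ columns complete $d_z$ to a basis of $\one^\perp$. For $v=(\alpha,\alpha')\in\Pi_z$ and $a\ge0$, define
\[
c_z(v)=b_z+\alpha d_z+\delta^2E_z\alpha',\qquad C_z=\{a\,c_z(v):a\ge0,\ v\in\Pi_z\},\qquad f_z(a\,c_z(v))=\gamma^{i(z)-1}aG_z(v).
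\]
The numbers $(a,av)$ are linear coordinates on $\R^N$. So $C_z$ is a polyhedral cone and $f_z$ is a maximum of linear forms. The inequalities and forms number at most $5+(j-1)(2R+3)+R\le2NR$.

Fix $\gamma$ small enough for both choices of the last type, and let $\delta\ge0$ be small. Every $c_z(v)$ is then close to $b_z$, and the $b_z$ form a basis. Hence, for $\delta>0$, the cones satisfy the hypothesis of Lemma~\ref{lem:cones}. Moreover, for every choice of $v_z=(\alpha_z,\alpha_z')\in\Pi_z$, the system
\begin{equation}\label{eq:system}
\sum_za_zc_z(v_z)=\sum_zb_z=(N+1)\one
\end{equation}
has a unique solution $a$. It is positive, and continuous in $\delta$ and the $v_z$, including at $\delta=0$. Thus the feasible set of Lemma~\ref{lem:cones} with $\omega=(N+1)\one$ is parametrized by the compact set $\prod_z\Pi_z$.

Put $A_i=\sum_{z:\,i(z)=i}a_z\alpha_z$ and $A_{k+1}=0$. Summing the coordinates of \eqref{eq:system} gives $\sum_za_z=N$. Since $d_z(z)=0$ for $z\ge3$, the vectors $u_z=a_zc_z(v_z)$ satisfy
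\[
\sum_zu_z(z)=2N+\delta A_1+O(\delta^2)
\]
uniformly. As $\delta\to0$, the function $t\mapsto\psi(t/\delta)+2Nt/\delta$ therefore converges on $[0,1]$ to
\[
W(t)=\min_{v_1,\dots,v_N}\Big\{-tA_1+\sum_z\gamma^{i(z)-1}a_zG_z(v_z)\Big\},
\]
where $a$ solves \eqref{eq:system} with $\delta=0$. Using $b_y-b_{y'}=e_y-e_{y'}$, that system reads
\[
a_{2i-1}=1-\gamma A_{i+1},\qquad a_{2i}=1+\gamma A_{i+1}.
\]
So the weights $a_z$ at one stage depend only on the variables of later stages.

If $k>1$, minimize first over $v_1$ and $v_2$. As $a_1,a_2>0$, the contribution of stage $1$ is, by \eqref{eq:HH},
\[
-a_1H_0(t)-a_2H_1(t)=-H_0(t)-H_1(t)-\gamma S_n(t)A_2.
\]
What remains is $\gamma$ times a problem of the same form for stages $2,\dots,k$, with $S_n(t)$ in place of $t$. At the last stage the weights equal $1$. By induction,
\[
W(t)=-\sum_z\gamma^{i(z)-1}H_{\mathrm{type}(z)}\big(S_{n^{i(z)-1}}(t)\big).
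\]
By Lemmas~\ref{lem:limit} and~\ref{lem:cones}, $W$ has at most $K(2N^2R,N)$ breakpoints. The two choices of type for $z=N$ give functions $W$ that differ by $\gamma^{k-1}S_{n^k}$. Since $jk=\lfloor N^2/4\rfloor$,
\[
K(2N^2R,N)\ge\tfrac12\big(R^{\lfloor N^2/4\rfloor}-1\big).
\]
For $M\ge6N^2$ take $R=\lfloor M/(2N^2)\rfloor$. For smaller $M$ use $K(M,N)\ge K(2,2)=1$. This proves (i). \qed

\section{Proof of Theorem~\ref{thm:main}: Lower Bounds in Parts (ii)--(iv)}\label{app:small}
When $M$ is small, the output symbols cannot use separate rows of $V$. We make them share the rows, working in the dual problem \eqref{eq:dual}.

\subsection{Shared programs}
A \emph{shared program} has $k$ \emph{agents} with variables $w_1,\dots,w_k\in\R_+^D$, and \emph{tests} $p_0,\dots,p_n\in\R^D_+$, where all entries of $p_0$ are positive. Test $j$ has a \emph{level} $\ell_j$ and a set $O_j$ of \emph{owners}. It requires
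\[
\ip{p_j}{w_i}\le\ell_j\ \text{ for all }i,\qquad\text{with equality for }i\in O_j.
\]
The level $\ell_0=\lambda$ is the parameter. Every other level is either a constant or a free variable, and a test with a free level has at least one owner. The \emph{value} of the program is the maximum, or the minimum, of a given affine function of the $w_i$.

\begin{lemma}\label{lem:shared}
If a shared program is feasible for all $\lambda$ in a compact interval $J\subset(0,\infty)$, then its value has at most $K(D+1,k+n)$ breakpoints in $J$.
\end{lemma}
\begin{proof}
The set $\Sigma=\{w\ge0:\ip{p_0}w\le1\}$ is a simplex with $D+1$ vertices. For $a_i\in\R^D$, $p'_j\in\R_+^D$ and $c'_j\ge0$, let
\begin{equation}\label{eq:U}
U(\lambda)=\max_{w_1,\dots,w_k\in\lambda\Sigma}\Big\{\sum_{i=1}^k\ip{a_i}{w_i}-\sum_{j=1}^n\max\big\{c_j',\max_i\ip{p_j'}{w_i}\big\}\Big\}.
\end{equation}
Identify $\lambda\Sigma$ with $\lambda\Delta$ by barycentric coordinates, with $M=D+1$. Apply \eqref{eq:dual} with $k+n$ columns: the functional $a_i$ with a large weight $Q$ for each $i$, and the functional $-p_j'$ with weight $c_j'$ for each $j$. For $\lambda\in J$, term $i\le k$ equals $Q-\ip{a_i}{w_i}$. Term $k+j$ is at least $\max\{c_j',\max_{i\le k}\ip{p'_j}{w_i}\}$, with equality for all $j$ when $w_{k+1}=\dots=w_{k+n}=0$. Hence $\Phi_{V,q}=kQ-U$ on $J$. By Lemma~\ref{lem:free}, the concave function $U$ has at most $K(D+1,k+n)$ breakpoints in $J$.

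Now consider the shared program, which we may take to be a maximization. For $j\ge1$, let $c_j=\ell_j\ge0$ if this level is constant and $c_j=0$ if it is free. Put $L_j=\max\{c_j,\max_i\ip{p_j}{w_i}\}$ and $L_0=\lambda$. The function
\[
\Gamma=\sum_{j=0}^n\sum_{i\in O_j}\big(L_j-\ip{p_j}{w_i}\big)+\sum_{j\ge1:\ \ell_j\text{ constant}}(L_j-c_j)
\]
is continuous and nonnegative on $(\lambda\Sigma)^k$, and it vanishes exactly at the feasible points. The maximum over $(\lambda\Sigma)^k$ of the objective minus $\kappa\Gamma$ has the form \eqref{eq:U}, up to an affine function of $\lambda$. By compactness it converges to the value as $\kappa\to\infty$. Apply Lemma~\ref{lem:limit}.
\end{proof}

As a first application, take one agent and $D=M-1$. Maximize $\sum_x\sqrt x\,w(x)$ subject to $\sum_xw(x)\le\lambda$ and $\sum_xx\,w(x)\le1$, where $x=1,\dots,M-1$. The value is $\lambda\varphi(\min\{1/\lambda,M-1\})$, where $\varphi$ interpolates the square root linearly between integers. It has breakpoints at $\lambda=1/x$ for $x=1,\dots,M-1$. Thus $K(M,2)\ge M-1$, and with Appendix~\ref{app:upper} we get $K(M,2)=M-1$.

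\subsection{Local programs}
Two extra dimensions suffice to restrict tests to neighboring agents. In a \emph{local program}, agent $i\in\{1,\dots,k\}$ is assigned one of the intervals $[0,1],\dots,[T-1,T]$; several agents may have the same interval. Its variables are an affine function $s_i:\R\to\R$ and a vector $u_i\in\R^m_+$. All $u_i$ obey the same $r$ \emph{common constraints}. Each has the form $\ip pu\le c$ or $\ip pu=c$, with $p\in\R_+^m$.

There are also tests $j=0,\dots,n$, each given by a position $\tau_j\in[0,T]$ and a vector $\nu_j\in\R^m$ of arbitrary signs. Test $j$ requires
\[
s_i(\tau_j)+\ip{\nu_j}{u_i}\le\ell_j
\]
only of the agents whose interval contains $\tau_j$. Its owners are among these agents and must attain equality. Levels and objectives are as before, and the parameter is $\ell_0=t\in[0,1]$.

\begin{lemma}\label{lem:local}
If some bounded set contains an optimal solution of a local program for every $t\in[0,1]$, then the value has at most $K(m+3,k+r+n)$ breakpoints.
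\end{lemma}
\begin{proof}
For $l=1,\dots,T$, let $\chi_l(\tau)=(2l-1)\tau-l(l-1)+C$, with $C$ so large that these functions are positive on $[-1,T+1]$. They are the chords of $\tau^2+C$ over the intervals $[l-1,l]$. With $\chi=\max_l\chi_l$ and $\tau\in[0,T]$, we have $\chi_l(\tau)=\chi(\tau)$ exactly when $\tau\in[l-1,l]$.

Fix $\Lambda>\max_j\|\nu_j\|_\infty$ and a large $L$. For an agent $i$ with interval $[l-1,l]$, put $\tilde s_i=s_i+L\chi_l$ and
\[
w_i=\big(\tilde s_i(-1)-\Lambda\ip\one{u_i},\ \ \tilde s_i(T+1)-\Lambda\ip\one{u_i},\ \ u_i\big)\in\R^{m+2}.
\]
This is an invertible affine change of variables. With $\theta_j=(T+1-\tau_j)/(T+2)$, the vector $p_j=(\theta_j,1-\theta_j,\Lambda\one+\nu_j)$ has positive entries and satisfies
\[
\ip{p_j}{w_i}=\tilde s_i(\tau_j)+\ip{\nu_j}{u_i}.
\]
Form the shared program with the tests $p_j$, the levels $\ell_j+L\chi(\tau_j)$ and the same owners. Add the $r$ common constraints as further tests, the equations being owned by all agents.

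This program contains all constraints of the local program. Its additional constraints are the nonnegativity of the first two coordinates of $w_i$, and test $j$ for the agents whose interval misses $\tau_j$. For large $L$ these hold on the given bounded set. So the two programs have the same value, with $\lambda=t+L\chi(\tau_0)$. Apply Lemma~\ref{lem:shared}.
\end{proof}

\subsection{Part (iii)}
Take $m=r=0$ and $k$ intervals. Put two agents on interval $i$, with affine functions $A_i$ and $B_i$. Write these functions in a rescaled coordinate that runs from $0$ to $6$ across the interval. Place three tests inside each interval:
\begin{itemize}
\item at $2/3$, with level $4/9$ and no owner;
\item at $1$, with a free level, owned by both agents;
\item at $2$, with level $1/3$, owned by $B_i$.
\end{itemize}
At the common endpoint of intervals $i$ and $i+1$, place a test with a free level, owned by $B_i$ and $A_{i+1}$. Test $0$ is at the left end of the first interval and is owned by $A_1$.

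Let $\alpha_0=t$ and $\alpha_i=B_i(6)$. The equalities determine both functions on interval $i$ from $\alpha_{i-1}$ and $\alpha_i$:
\[
A_i(0)=\alpha_{i-1},\qquad A_i(1)=B_i(1)=\tfrac5{12}-\tfrac14\alpha_i,\qquad B_i(2)=\tfrac13.
\]
The inequalities $A_i(2)\le1/3$ and $A_i(2/3)\le4/9$ become $\alpha_i\ge1-2\alpha_{i-1}$ and $\alpha_i\ge2\alpha_{i-1}-1$. The first says that $B_i-A_i$, which vanishes at $1$, is non-decreasing. So these two imply all remaining inequalities. The feasible set is thus described by $\alpha_i\ge\vartheta(\alpha_{i-1})$ for $i=1,\dots,k$, where $\vartheta(a)=|2a-1|$.

Minimize $\sum_{i=1}^k4^{-i}\alpha_i$. Let $\vartheta^i$ be the $i$th iterate of $\vartheta$, and let $W_k=\sum_{i=1}^k4^{-i}\vartheta^i$. Each $W_k$ has Lipschitz constant less than $1$, so $b\mapsto b+W_{k-1}(b)$ is increasing. By induction the value is $W_k(t)$, attained at $\alpha_i=\vartheta^i(t)\in[0,1]$.

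The slopes of $W_k$ are sums $\sum_i\pm2^{-i}$, and distinct sign patterns give distinct sums. The last sign changes at every multiple of $2^{-k}$ in $(0,1)$, so $W_k$ has $2^k-1$ breakpoints in $[0,1]$. There are $2k$ agents and $4k-1$ tests besides test $0$. Lemma~\ref{lem:local} gives
\[
K(3,6k-1)\ge2^k-1.
\]
Together with $K(3,N)\ge K(3,2)=2$, this proves the lower bound in (iii). \qed

\subsection{Part (ii)}
We say that a polytope $Q$, with affine functions $\pi,\xi,\xi'$, \emph{represents} $S_n$ if for every $t\in[0,1]$ the slice $\{u\in Q:\pi(u)=t\}$ is nonempty and
\[
\min_{u\in Q,\ \pi(u)=t}\xi(u)\ -\min_{u\in Q,\ \pi(u)=t}\xi'(u)=S_n(t).
\]
Let $Q^{(k)}$ be the polytope of all $(u_1,u_1',\dots,u_k,u_k')\in Q^{2k}$ such that
\[
\pi(u_i)=\pi(u_i')\quad(i\le k),\qquad\pi(u_{i+1})=\xi(u_i)-\xi'(u_i')\quad(i<k).
\]

\begin{lemma}\label{lem:compose}
If $Q$ represents $S_n$, then $Q^{(k)}$ represents $S_{n^k}$, with $\pi_k=\pi(u_1)$ and suitable affine functions $\xi_k,\xi_k'$.
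\end{lemma}
\begin{proof}
For $k=1$ take $\xi_1=\xi(u_1)$ and $\xi_1'=\xi'(u_1')$. Let $f,g$ be the two minima for $Q$, as functions of $t$, and let $f_k,g_k$ be those for $Q^{(k)}$. The latter are piecewise linear on the compact interval $\pi_k(Q^{(k)})\supset[0,1]$. Let $\Lambda$ be a Lipschitz constant for both.

Write a point of $Q^{(k+1)}$ as $(u,u',v)$ with $v\in Q^{(k)}$, and set
\[
\xi_{k+1}=\Lambda(\xi(u)+\xi'(u'))+\xi_k(v),\qquad\xi'_{k+1}=\Lambda(\xi(u)+\xi'(u'))+\xi'_k(v).
\]
If $\pi(u)=t\in[0,1]$, then $\xi(u)=f(t)+a$ and $\xi'(u')=g(t)+b$ with $a,b\ge0$, and $\pi_k(v)=S_n(t)+a-b$. Hence
\[
\xi_{k+1}\ge\Lambda\big(f(t)+g(t)+a+b\big)+f_k\big(S_n(t)+a-b\big)\ge\Lambda\big(f(t)+g(t)\big)+f_k(S_n(t)).
\]
Equality is attainable with $a=b=0$, since $S_n(t)\in[0,1]$. The same holds for $\xi'_{k+1}$ and $g_k$. The two minima therefore differ by $S_{n^k}(S_n(t))=S_{n^{k+1}}(t)$.
\end{proof}

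\begin{lemma}\label{lem:chain}
Suppose that a polytope $Q\subset\R_+^m$ is defined by $u\ge0$ and $r$ common constraints, and that it represents $S_n$. Then, for every $k\ge1$,
\[
K(m+3,\,r+8k)\ge(n^k-1)/2.
\]
\end{lemma}
\begin{proof}
We realize $Q^{(k)}$ as a local program. Place $2k$ agents on consecutive intervals, with vectors $u_1,u_1',\dots,u_k,u_k'$. For each agent, let $\alpha$ and $\beta$ be the values of its affine function at the left and right ends of its interval. An owned test with constant level inside the interval can equate $(1-\theta)\alpha+\theta\beta$, for any $\theta\in(0,1)$, with any affine function of the agent's vector.

For agent $2i-1$, use two such tests to impose $\alpha=\pi(u_i)$ and $\beta=-\xi(u_i)$. For agent $2i$, use one to impose $\alpha+\beta=-\xi'(u_i')$. At each of the $2k-1$ common endpoints, place a test with $\nu=0$ and a free level, owned by both neighbors. It equates $\beta$ on the left with $\alpha$ on the right. Agent $2i$ then has $\beta=\xi(u_i)-\xi'(u_i')$, and this equals $\pi(u_{i+1})$ if $i<k$.

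Between agents $2i-1$ and $2i$, place a second test with a free level, owned by both, with $\nu$ equal to the linear part of $\pi$. It imposes $\pi(u_i)=\pi(u_i')$. Finally, test $0$ is at position $0$, has $\nu=0$ and is owned by the first agent. It imposes $\pi(u_1)=t$.

The feasible set is the slice $\{\pi_k=t\}$ of $Q^{(k)}$, and it is bounded uniformly in $t$. There are $2k$ agents and $6k-1$ tests besides test $0$. Apply Lemma~\ref{lem:local} to the objectives $\xi_k$ and $\xi_k'$. By Lemma~\ref{lem:compose}, their minima differ by $S_{n^k}$.
\end{proof}

Let $R\ge2$, $f=g_R+S_R$ and $g=g_R$. We need two representations of $S_R$.

\emph{Two variables and $2R$ inequalities.} On $\R^2_+$, put $\pi=(u(1)+u(2))/2-(R^2+1)$, $\xi=u(1)-\pi$ and $\xi'=u(2)-\pi$. Impose $\xi\ge f_l(\pi)$ and $\xi'\ge g_l(\pi)$ for the $R$ affine pieces $f_l$ of $f$ and $g_l$ of $g$. If $f_l$ has slope $s$, its inequality has the form
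\[
(s-1)u(1)+(s+1)u(2)\le\text{constant},
\]
and symmetrically for $g_l$. All slopes are at least $2$, so the coefficients are positive and we obtain a polygon $Q_1$ defined by common constraints. We have $\xi+\xi'=2(R^2+1)$, and $0\le f,g\le R^2+1$ on $[0,1]$. So for $\pi=t\in[0,1]$ the constraint $u\ge0$ is redundant, and the minima of $\xi$ and $\xi'$ are $f(t)$ and $g(t)$. Thus $Q_1$ represents $S_R$.

\emph{One equation and $R+1$ variables.} Let $Q_2$ be the simplex of distributions $u$ on $\{0,\dots,R\}$. Let $\pi,\xi,\xi'$ be the means of $i/R$, $f(i/R)$ and $g(i/R)$ under $u$. By convexity the two minima are $f(t)$ and $g(t)$, so $Q_2$ represents $S_R$.

By Lemma~\ref{lem:compose}, both $Q_1^{(j)}$ and $Q_2^{(j)}$ represent $S_{R^j}$. The first has $4j$ nonnegative variables and $4jR+2j-1$ constraints. The second has $2j(R+1)$ nonnegative variables and $4j-1$ constraints. Some coefficients may be negative. To remove them, add a slack variable and an equation fixing the sum of all variables at a large constant. Then add a large multiple of this equation to every other constraint. This costs one variable and one constraint.

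Lemma~\ref{lem:chain}, applied to $Q_1$, $Q_1^{(j)}$ and $Q_2^{(j)}$, now gives for all $j,k\ge1$
\begin{align}
K(5,\ 2R+8k)&\ge(R^k-1)/2,\label{eq:P}\\
K(4j+4,\ 4jR+2j+8k)&\ge(R^{jk}-1)/2,\label{eq:H}\\
K(2j(R+1)+4,\ 4j+8k)&\ge(R^{jk}-1)/2.\label{eq:V}
\end{align}

It remains to choose the parameters. Let $M\ge5$, $m=\min\{M,N\}$ and $\rho=\max\{M,N\}/m$. We use $(x-1)/2\ge x^{1/4}$ for $x\ge4$, and
\[
\binom{M+N}{N}\le\big(e(1+\rho)\big)^m\le(2\rho)^{3m}.
\]
\begin{itemize}
\item Suppose that $m\ge32$. Take $j=\lfloor m/32\rfloor$, $k=\lfloor N/16\rfloor$ and $R=\lfloor2\rho\rfloor$. If $M\le N$, the arguments in \eqref{eq:H} are at most $M$ and $N$. If $M>N$, the same is true of \eqref{eq:V}. Since $R^2\ge2\rho$ and $jk\ge mN/2^{11}$, we get $K(M,N)\ge R^{jk/4}\ge(2\rho)^{mN/2^{14}}$.
\item Suppose that $M<32\le N$. Take $R=\lfloor N/4\rfloor$ and $k=\lfloor N/16\rfloor$ in \eqref{eq:P}. Then $\log K(M,N)=\Omega(N\log N)$, while $\log\binom{M+N}N=O(\log N)$.
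\item Suppose that $N<32$. Then $K(M,N)\ge K(M,2)=M-1$, while $N\log\binom{M+N}N=O(\log M)$.
\end{itemize}
All implied constants are absolute, so the lower bound in (ii) follows. \qed

\section{Proof of Proposition~\ref{prop:perfect}}
Suppose that $\cP(X|Z)=\cP(X)$ and $\cP(Y|Z)>\cP(Y)$. For a mode $x^*$ of $X$, the first condition reads $\sum_z\max_xP_{XZ}(x,z)=\sum_zP_{XZ}(x^*,z)$. So $x^*$ is a mode of every posterior $P_{X|Z=z}$. By the second condition, there is a $z$ of positive probability such that $y^*$ is not a mode of $P_{Y|Z=z}$. Take $r=P_{Y|Z=z}$.

Conversely, let $r$ be as in the statement. For small $\eta>0$, $r'=(q-\eta r)/(1-\eta)$ is a distribution. Let $Z$ be binary, with posteriors $r$ and $r'$ on $Y$ occurring with probabilities $\eta$ and $1-\eta$. Both $P_X$ and the law of $X$ under $r$ are constant on the set of modes of $X$. So the law of $X$ under $r'$ is constant there too, and for small $\eta$ it is smaller elsewhere. A mode of $X$ is therefore a mode of both posteriors of $X$, and $\cP(X|Z)=\cP(X)$. Finally,
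$\cP(Y|Z)>\eta r(y^*)+(1-\eta)r'(y^*)=\cP(Y)$. \qed

\section{Proof of Theorem~\ref{thm:binary}}\label{app:binary}
For $F\in\mathcal F$ we have
\[
\cP(X|Z)=\tfrac12+\tfrac12\sum_z\Big|\sum_yF(y,z)d_y\Big|,\qquad\cP(X|Y)=\tfrac12+\tfrac12D_N.
\]
Put $t_y=1-F(y,y)$. By the triangle inequality,
\[
\sum_z\Big|\sum_yF(y,z)d_y\Big|\ge\sum_z\Big((1-t_z)|d_z|-\sum_{y\ne z}F(y,z)|d_y|\Big)=D_N-2\sum_yt_y|d_y|.
\]
So $\cP(X|Z)\le\eps$ forces $\sum_yt_y|d_y|\ge s$. Subject to this and $0\le t_y\le1$, the loss $\sum_yq_yt_y$ is minimized by the greedy choice
\[
t_y=1\ \ (y<j),\qquad t_j=(s-D_{j-1})/|d_j|,\qquad t_y=0\ \ (y>j).
\]
By \eqref{eq:LP}, the stated formula is an upper bound for $h(\eps)$.

To attain it, let $D_\pm$ be the sums of $|d_y|$ over the symbols with $\pm d_y>0$. Let $s_\pm$ be the corresponding sums of $t_y|d_y|$ for the greedy choice. Then
\[
s_++s_-=s\le\cP(X|Y)-\cP(X)=\min\{D_+,D_-\}.
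\]
Let the filter keep $y$ with probability $1-t_y$. Otherwise it outputs a symbol $z$ with $d_zd_y<0$, chosen with probability proportional to $(1-t_z)|d_z|$. These weights sum to $D_--s_-\ge s_+$ when $d_y>0$, and to $D_+-s_+\ge s_-$ when $d_y<0$. So the rule is well defined whenever it is used.

The same two inequalities show that no sum $\sum_yF(y,z)d_y$ has the sign opposite to $d_z$. Hence the triangle inequality above is an equality, and $\cP(X|Z)=\eps$. Since $\cP(Y|Z)\ge1-\sum_yq_yt_y$, the formula follows.

The first $N-1$ symbols include all symbols of one sign, so $s\le\min\{D_+,D_-\}\le D_{N-1}$. Thus $j\le N-1$, and there are at most $N-1$ pieces. For equality, fix distinct decreasing ratios $|d_y|/q_y\in(0,1)$, with $d_y<0$ for $y<N$ and $d_N>0$. Take $q_1,\dots,q_{N-1}$ so small that $d_N\ge D_{N-1}$. Then $s$ ranges over $(0,D_{N-1}]$, and $N-1$ distinct slopes occur. \qed

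\end{document}
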